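\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Magnetic field gradients in a smooth random flow and the pumping scale of the solar wind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A logarithmic autocorrelation has been reported for the gradient $G=|\nabla B|$ of the magnetic field magnitude in the solar wind. It was explained by a closure that removes the production terms. We keep these terms and prove a logarithmic law for the ideal induction equation in a smooth, isotropic, white-in-time flow. The covariance of $\ln G$ at distance $r$ converges at large times to $2\ln(L/r)$, up to a correction that vanishes as a power of $r$. The slope is universal and is three times the slope for the gradient of a passive scalar. The pumping scale $L$ depends only on the spatial shape of the velocity covariance. We also obtain the correlation coefficient of $\ln G$ uniformly in $r$, the limiting two-point distribution, and the rank correlation of $G$ itself. In this model the intercept seen by a spacecraft is a transit time and not a period.
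\end{abstract}

\maketitle

\section{Introduction}

The magnitude $B=|{\bf B}|$ of the interplanetary magnetic field has simpler statistics than its components \cite{bs}. Bershadskii \cite{b} found in the ACE data that the autocorrelation of its gradient $G=|\nabla B|$ falls as $\ln(\tau_0/\tau)$, with a ``pumping scale'' $\tau_0=24\pm2$ h. His explanation uses two conditional averages over directions, which are assumed to cancel the production terms and to leave a smooth velocity. Then $G$ is a passive scalar and Batchelor's logarithmic law \cite{bat,cfkl} is invoked. This argument gives no slope and does not say what sets $\tau_0$. Here we derive a logarithmic law, with its slope and its scale, without a closure. The last section discusses what this means for $\tau_0$.

An ideal magnetic field in an incompressible flow obeys
$$
\frac{\partial{\bf B}}{\partial t}=\nabla\times({\bf v}\times{\bf B}). \eqno{(1)}
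$$
With $n={\bf B}/B$ this gives
$$
\Big(\frac{\partial}{\partial t}+{\bf v}\cdot\nabla\Big)\ln B=n_in_j\frac{\partial v_i}{\partial x_j}. \eqno{(2)}
$$
The production term is therefore a pumping term for $\ln B$. This suggests that Batchelor's law should be sought in the logarithms. It is not a proof, since the pumping depends on $n$ and is correlated with the separation of the trajectories.

We use the Kazantsev--Kraichnan velocity \cite{kaz,kr} in $\mathbb R^3$, with Eq.~(1) understood in the Stratonovich sense. The velocity is centered and Gaussian, with
$$
\langle v_i(x,t)v_j(y,t')\rangle=D_{ij}(y-x)\,\delta(t-t'). \eqno{(3)}
$$
The tensor $D\not\equiv0$ is smooth, solenoidal, invariant under rotations and reflections, and zero at distances $r\ge\ell$. It is otherwise arbitrary, and the velocity is not replaced by a linear profile. Put $\Gamma_{ijkl}=-\partial_j\partial_lD_{ik}$. By symmetry
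$$
\Gamma_{ijkl}(0)=\frac{\lambda}{3}\,(4\delta_{ik}\delta_{jl}-\delta_{ij}\delta_{kl}-\delta_{il}\delta_{jk}), \eqno{(4)}
$$
where $\lambda>0$ is the Lyapunov exponent.

The initial field ${\bf B}_0$ is $C^1$, statistically homogeneous and independent of ${\bf v}$. It has a finite range of dependence $\ell_0$, and $\langle B_0^a+B_0^{-a}+\|\nabla{\bf B}_0\|^a\rangle<\infty$ for some $a>0$. It need not be isotropic, and a uniform field is allowed.

Consider two points with $y-x=re$, $|e|=1$. We let $G$ be either the full gradient $|\nabla B|$ or the longitudinal gradient $|e\cdot\nabla B|$, which is what a spacecraft measures. For $(\alpha,\beta)\ne(0,0)$ put
$$
F_t=\alpha\ln(G/B)+\beta\ln B,\qquad \mu=\tfrac23(\alpha^2+\alpha\beta+\beta^2). \eqno{(5)}
$$

\medskip\noindent{\bf Theorem 1.} {\it For every $r>0$ the limit $K(r)=\lim_{t\to\infty}{\rm Cov}[F_t(x),F_t(y)]$ exists and does not depend on ${\bf B}_0$. There are $L\in(0,\infty)$ and $\nu>0$ such that}
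$$
K(r)=\mu\ln\frac Lr+O\big((r/\ell)^\nu\big),\qquad r\to0. \eqno{(6)}
$$
{\it For a given observable $F$, the length $L$ depends only on $D$ and is unchanged when $D$ is multiplied by a constant. In particular}
$$
K_{\ln G}(r)\simeq2\ln\frac{L_G}{r},\qquad K_{\ln B}(r)\simeq\frac23\ln\frac{L_B}{r}. \eqno{(7)}
$$

\medskip\noindent{\bf Theorem 2.} {\it As $t\to\infty$, ${\rm Var}\,F_t=\mu\lambda t+O(\sqrt{\lambda t})$ and, uniformly in $r>0$,}
$$
{\rm Corr}[F_t(x),F_t(y)]=\chi+O\big((\lambda t)^{-1/2}\big),\qquad
\chi=\min\Big\{1,\frac{\ln_+(\ell/r)}{\lambda t}\Big\}, \eqno{(8)}
$$
{\it where $\ln_+=\max(\ln,0)$. If $r$ varies with $t$ so that $\chi\to\chi_0$, the standardized pair $F_t(x),F_t(y)$ converges in law to a Gaussian pair with correlation $\chi_0$. Spearman's rank correlation of $G(x)$ and $G(y)$ then tends to $(6/\pi)\arcsin(\chi_0/2)$.}

\medskip
The last expression differs from $\chi_0$ by less than $0.02$. The rank correlation of $G$ itself is thus almost linear in $\ln r$.

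The one-point lognormal statistics of a frozen-in field and the folding of its lines are well known \cite{oa,cfkv,sch,fgv}. So is the idea that two trajectories share their history until they separate. It underlies Batchelor's law, and it gives logarithmic correlations for the logarithm of the density in weakly compressible flows \cite{fou}. For the logarithm of the turbulent dissipation, a law of the form (6) goes back to Yaglom's cascade model \cite{yag}, in which the slope is a free parameter; see \cite{rc} for its present status. Armstrong and Zahedi \cite{az} have derived lognormal scaling for the gradient of a steady passive scalar in a rough flow, to leading order in a small Hurst exponent. They also describe a companion limit theorem for several points. The present results concern the magnetic field in a smooth flow and involve no small parameter. We know of no earlier derivation of (6)--(8).

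\section{Statistical properties of the field magnitude and of the trajectories}

From now on $\lambda=\ell=1$. The positive constants $C,c,a$ may change from line to line. Call a family of random variables $\zeta$ {\it tame} if $\langle e^{a|\zeta|}\rangle\le C$, uniformly in $t\ge1$ and in any unit vectors involved. Sums of tame variables are tame, and tame variables are bounded in every $L^q$.

Let $X_s(x)$ be the position, a time $s$ earlier, of the fluid particle now at $x$. The backward flow $X_s$ has the same law as the forward flow \cite{kun}. We may therefore fix one flow $X_s$, $s\ge0$, with filtration ${\cal F}_s$, and represent the solution at time $t$, in law, by the Cauchy formula
$$
{\bf B}(x)=J_t^{-1}b,\qquad J_s=\nabla X_s(x),\qquad b={\bf B}_0(X_t(x)). \eqno{(9)}
$$
Put also $b'=\nabla{\bf B}_0(X_t(x))$, $J_{s,t}=J_tJ_s^{-1}$, $R_s=X_s(y)-X_s(x)$ and $\rho_s=|R_s|$. Note that $\det J_s=1$. By homogeneity, $(b,b')$ is independent of the flow and $J_{s,t}$ is independent of ${\cal F}_s$.

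We use standard martingale theory \cite{ry} and the usual moment bounds for smooth flows \cite{kun}. These say that, for every $q$, the suprema over $[0,s]$ of
$$
\|J^{\pm1}\|,\qquad \rho/r,\qquad \|J(y)-J(x)\|/r,\qquad |R-J(x)R_0|/r^2 \eqno{(10)}
$$
have $L^q$ norms at most $Ce^{Cs}$.

Let $A_s$ and $H_s$ be the time integrals of the first and second derivatives of the velocity along the trajectory. They are Brownian motions. They are independent of each other, because the third derivatives of $D$ vanish at the origin; these are the noises that drive the curvature equations of \cite{cl}. For two trajectories, the cross-covariance rate of the two matrices $A$ is $\Gamma(R_s)$. All cross-covariance rates of $(A,H)$ vanish when $\rho_s\ge1$. Equation (4) gives $dA\,dA=0$, so that in It\^o form
$$
dJ=dA\,J,\qquad dJ^{-T}=-dA^TJ^{-T},\qquad d(J^{-1}\partial_kJ)=J^{-1}dH(J\,\cdot\,,Je_k), \eqno{(11)}
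$$
where $e_k$ are the coordinate vectors.

For unit vectors $w,w'$, let $u$ and $p$ be the directions of $J_sw$ and $J_s^{-T}w'$. It\^o's formula gives the classical relations \cite{lj,bh}
$$
d\ln|Jw|=ds+u\cdot dA\,u,\qquad d\ln|J^{-T}w'|=ds-p\cdot dA\,p. \eqno{(12)}
$$
The martingales $\int u\cdot dA\,u$ and $\int p\cdot dA\,p$ are Brownian motions of variance $2s/3$. Their covariance rate is $(u\cdot p)^2-1/3$.

We need three consequences. Let $Q$ be any of $J_s$, $J_s^T$, $J_s^{-1}$, $J_s^{-T}$, and let $w$ be a unit vector independent of $Q$.

First, the law of $Q$ is invariant under conjugation by rotations. In computing the law of $|Qw|/\|Q\|$ we may thus take $w$ uniform on the sphere. This ratio is at least the modulus of the component of $w$ along the leading right singular vector, which is uniform on $[0,1]$. Hence
$$
\big\langle(\|Q\|/|Qw|)^{1/2}\big\rangle\le2. \eqno{(13)}
$$
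In particular $\ln B=\ln|J_t^{-T}w'|+{\rm tame}$. By (12), the mean production rate in (2) tends to $\lambda$ and not to zero.

Second, the ratio of the second to the first singular value of $J_s^{-1}$ is $\gamma_s=\|J_s\|/\|J_s^{-1}\|^2\le1$. By (12), (13) and H\"older's inequality,
$$
\langle\gamma_s^a\rangle\le Ce^{-cs} \eqno{(14)}
$$
for small $a$. The same bound holds for the corresponding ratio of $J_s$. Together with (13), this shows that the axis of $Qw$ approaches the leading left singular axis of $Q$ in probability. That axis is uniformly distributed. So {\it the axis of $Qw$ becomes uniformly distributed as $s\to\infty$}, uniformly in $w$.

Third, the angle between $J_sw$ and $J_s\bar w$ satisfies $\sin\theta_s=|J_s^{-T}(w\times\bar w)|/(|J_sw||J_s\bar w|)$. By (12), $\ln\sin\theta_s$ has drift $-1$ and quadratic variation rate at most $6$. Therefore
$$
\langle\sin^{1/6}\theta_s\rangle\le e^{-s/12}\sin^{1/6}\theta_0. \eqno{(15)}
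$$
The same holds for vectors carried by $J_s^{-T}$.

Now consider the separation. The distance $\rho_s$ is a diffusion on $(0,\infty)$ with generator
$$
{\cal L}=\rho^{-2}\partial_\rho\,\rho^2\Delta(\rho)\,\partial_\rho,\qquad \Delta(\rho)=D_{11}(0)-D_{11}(\rho e_1)=\rho^2/3+O(\rho^4).
$$
The function $\Delta$ is positive for $\rho>0$, since $D$ has a spectral density, and it is constant for $\rho\ge1$. Define $h=0$ for $\rho\ge1$ and, for $\rho<1$,
$$
h(\rho)=\int_\rho^1\frac{z\,dz}{3\Delta(z)}=\ln\frac1\rho+h_0+O(\rho^2). \eqno{(16)}
$$
Then ${\cal L}h=-1$ on $(0,1)$. Let $T$ be the first time with $\rho_s\ge1$. Until $T$, the process $h(\rho_s)+s$ is a martingale with bounded quadratic variation rate. Thus $T$ has an exponential moment, and
$$
\langle T\rangle=h(r),\qquad {\rm Var}\,T\le Ch(r). \eqno{(17)}
$$
In the same way, the exit time from $\rho<2$ has an exponential moment.

Outside the unit ball, $R_s$ is a three-dimensional Brownian motion. From $\rho=2$ it returns to $\rho=1$ with probability $1/2$, and the return time, when finite, has all moments of order below $1/2$. The path therefore makes a geometrically distributed number of returns. It follows that $\rho_s\to\infty$ and that the mean time spent in $\rho<1$ after $T$ is at most $C$.

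It also follows, for fixed $r$, that the time ${\cal T}$ of the last visit to the unit ball has $\langle{\cal T}^{1/4}\rangle<\infty$, and that the number ${\cal N}$ of intervals $[m,m+1]$ containing a visit has all moments. Let $\pi_m$ be the probability of a visit during $[m,m+1]$. Then $\sum m^{1/8}\pi_m\le\langle{\cal T}^{1/8}{\cal N}\rangle<\infty$, and H\"older's inequality gives
$$
\sum_{m\ge1}\pi_m^{9/10}\le\Big(\sum_{m\ge1} m^{1/8}\pi_m\Big)^{9/10}\Big(\sum_{m\ge1} m^{-9/8}\Big)^{1/10}<\infty. \eqno{(18)}
$$

\section{The gradient of the field magnitude}

The gradient involves second derivatives of the flow, and it can be arbitrarily small. Both points must be controlled before its logarithm is taken. From (9) and (11),
$$
\frac{\partial_k{\bf B}}{B}=\frac{J_t^{-1}b'J_te_k}{B}-\int_0^tJ_s^{-1}dH_s(J_sn,J_se_k). \eqno{(19)}
$$
Put $Y=\nabla\ln B$ and let $\Pi$ be the projection orthogonal to $n$. The component of (19) along $n$ is $Y_k$, and its image under $\Pi$ is $\partial_kn$.

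The vector $n$ and the matrices $J_s$ are functions of $(A,b)$, while $H$ is independent of $(A,b,b')$. So {\it conditionally on $(A,b,b')$, the vector (19) is exactly Gaussian.} For three vectors $\xi_1,\xi_2,\xi_3$, the variance rate of $\xi_1\cdot dH(\xi_2,\xi_3)$ is
$$
\int\frac{|k\times\xi_1|^2}{|k|^2}\,(k\cdot\xi_2)^2(k\cdot\xi_3)^2\,E(|k|)\,d^3k,
$$
where $E\ge0$ is the spectral density of $D$. This is continuous and strictly positive on triples of unit vectors. It therefore lies between two positive multiples of $|\xi_1|^2|\xi_2|^2|\xi_3|^2$.

\medskip\noindent{\bf Lemma 1.} {\it The variables $\ln(|Y|/\|J_t\|)$ and $\ln(|e\cdot Y|/\|J_t\|)$ are tame, uniformly in the unit vector $e$. Moreover $|\nabla n|/\|J_t\|\to0$ in probability as $t\to\infty$.}

\medskip\noindent{\it Proof.} Since $|e\cdot Y|\le|Y|$, for the first claim we need a lower bound for $|e\cdot Y|$ and an upper bound for $|Y|$.

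We have $|J_s^{-T}n||J_sn|\ge n\cdot n=1$. The conditional variance of $e\cdot Y$ is thus at least
$$
c\int_{t-1}^t|J_se|^2ds\ \ge\ c\,|J_te|^2\Big/\sup_{t-1\le s\le t}\|J_{s,t}\|^2 .
$$
A Gaussian variable with variance $\sigma^2$ and any mean has modulus below $\varepsilon\sigma$ with probability at most $\varepsilon$. With (10) and (13), this bounds a small negative moment of $|e\cdot Y|/\|J_t\|$.

For the upper bound, let $m$ be an integer in $[0,t]$ or $m=t$. Let $n_m$ be the direction of $J_{m,t}^{-1}b$, and put $\omega_m=|J_m^{-1}n_m|/\|J_m^{-1}\|$. Since $n_m$ is independent of $J_m$, (13) gives $\langle\omega_m^{-1/2}\rangle\le2$. Also $n$ is the direction of $J_m^{-1}n_m$, so $|J_mn|=1/|J_m^{-1}n_m|$. Using the identity $J^{-1}\xi\times J^{-1}\xi'=J^T(\xi\times\xi')$ for the second relation below, we get
$$
\|J_m^{-1}\|\,|J_mn|=\frac1{\omega_m},\qquad \|\Pi J_m^{-1}\|\,|J_mn|\le\frac{\gamma_m}{\omega_m^2}. \eqno{(20)}
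$$
Let $S_m$ be the supremum of $\|J_{m,s}^{\pm1}\|$ over $m\le s\le m+1$. Split the integral (19) into unit intervals, and note that $B=|b|/|J_tn|$. The conditional root mean square of $|Y|/\|J_t\|$ is then at most
$$
\frac{C\|b'\|}{|b|\,\omega_t}+C\sum_{0\le m\le t}\frac{S_m^3}{\omega_m}\,\frac{\|J_m\|}{\|J_t\|}. \eqno{(21)}
$$
By (20), the same bound holds for $|\nabla n|/\|J_t\|$ with an extra factor $\gamma_m/\omega_m$ in each term, where $m=t$ in the first term.

Let $w$ be a leading left singular vector of $J_m$. Then $\|J_t\|\ge\|J_m\|\,|J_{m,t}w|$, and (12) gives $\langle|J_{m,t}w|^{-1/2}\rangle=e^{-5(t-m)/12}$. Raise (21) to a small power $a<1$. Subadditivity of $z^a$, H\"older's inequality and (14) yield
$$
\Big\langle\frac{|Y|^a}{\|J_t\|^a}\Big\rangle\le C+C\sum_me^{-c(t-m)}\le C,\qquad
\Big\langle\frac{|\nabla n|^a}{\|J_t\|^a}\Big\rangle\le Ce^{-ct}+C\sum_me^{-cm}e^{-c(t-m)}\to0 .
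$$
This proves the lemma. $\square$

\medskip
Lemma 1 and Eqs.~(12), (13) give, for any choice of $w$ and $w'$,
$$
F_t=(\alpha+\beta)t+W_t+{\rm tame},\qquad W_t=\int_0^tN_{ij}\,dA_{ij},\qquad N=\alpha\,u\otimes u-\beta\,p\otimes p. \eqno{(22)}
$$
If $w\perp w'$, then $u\perp p$ at all times, and $W_t$ is a Brownian motion of variance $\mu t$.

The tame term in (22) can change a covariance by $O(\sqrt t)$, so Theorem 1 needs a sharper statement. Let $\Phi_s$ be the average of $W_s$ over the following initial directions: $w'$ is uniform, while $w$ is uniform for the full gradient and $w=e$ for the longitudinal gradient.

\medskip\noindent{\bf Lemma 2.} {\it For fixed $s$, $\langle F_t|{\cal F}_s\rangle-\langle F_t\rangle\to\Phi_s$ in $L^2$ as $t\to\infty$.}

\medskip\noindent{\it Proof.} Mark with a tilde the field built as in (9) from the flow between $s$ and $t$, evaluated at $X_s(x)$. The tilded variables are independent of ${\cal F}_s$ and have the law of the variables at time $t-s$. From ${\bf B}=J_s^{-1}\tilde{\bf B}$ we obtain
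$$
\ln B=\ln\tilde B+\ln|J_s^{-1}\tilde n|,\qquad |Y-J_s^T\tilde Y|\le C_s(1+|\nabla\tilde n|), \eqno{(23)}
$$
where $C_s$ is finite and ${\cal F}_s$-measurable. By Lemma 1, the last error divided by $|\tilde Y|$ tends to zero in probability.

Put $\tilde k=\tilde Y/|\tilde Y|$. Let $P$ be the identity for the full gradient and the projection on $e$ for the longitudinal one. By Lemma 1, $\ln|PJ_s^T\tilde k|$ is bounded in every $L^q$. Hence
$$
F_t-\big(\alpha\ln|\tilde Y|+\beta\ln\tilde B\big)-\alpha\ln|PJ_s^T\tilde k|-\beta\ln|J_s^{-1}\tilde n|\to0 \eqno{(24)}
$$
in probability. The left side is bounded in $L^4$, by Lemma 1, by (13), and because the logarithms of $\|J_t^{\pm1}\|$ and $\|J_{s,t}^{\pm1}\|$ differ by at most $\ln\|J_s\|+\ln\|J_s^{-1}\|$. So (24) also holds in $L^2$.

The axes of $n$ and $Y$ become uniformly distributed as $t\to\infty$. For $n$, apply the statement following (14) to $Q=J_t^{-1}$. For $Y$, use (23) and the same statement with $Q=J_s^T$, letting first $t$ and then $s$ tend to infinity.

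Now take the conditional expectation of (24). The bracket contributes a deterministic number. In the last two terms $\tilde k$ and $\tilde n$ become uniform, and the moment bounds justify passing to the limit. The spherical average of $\ln|Qw|$ equals that of $\ln|Q^Tw|$. The spherical average of $\ln|J_se\cdot w|$ equals $\ln|J_se|-1$. Subtracting the mean and using (12) gives $\Phi_s$. $\square$

\section{The autocorrelation and the pumping scale}

We first show that the covariance has a limit. Fix $r>0$. Conditionally on the whole flow, $F_t(x)$ and $F_t(y)$ have centered moments that are bounded on average, by (22). They are also conditionally independent when $\rho_t>\ell_0$. Since $\rho_t\to\infty$, their mean conditional covariance tends to zero. It remains to study the martingales $M_s(x)=\langle F_t(x)|{\cal F}_s\rangle$ and $M_s(y)$ for $s\le t$.

The terminal value $M_t(x)$ is a functional of the Brownian motion $(A,H)$ along the trajectory of $x$. By It\^o's representation theorem, $M(x)$ is a stochastic integral against this Brownian motion, and similarly for $y$. Their covariation therefore changes only while $\rho_s<1$. By (22), their increments over unit intervals are bounded in $L^{20}$, uniformly in $t$. The Kunita--Watanabe, H\"older and Burkholder--Davis--Gundy inequalities give, for integer $s\le t$,
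$$
\big|{\rm Cov}[M_t(x),M_t(y)]-{\rm Cov}[M_s(x),M_s(y)]\big|\le C\sum_{m\ge s}\pi_m^{9/10}.
$$
Let $t\to\infty$ using Lemma 2, and then $s\to\infty$ using (18). We find that $K(r)$ exists and equals $\lim_{s\to\infty}{\rm Cov}[\Phi_s(x),\Phi_s(y)]$.

To evaluate it, introduce the Markov process $Z_s=(R,u_x,p_x,u_y,p_y)$ and put
$$
\kappa(Z)=N_{ij}(x)\,\Gamma_{ijkl}(R)\,N_{kl}(y),\qquad V(z)=\Big\langle\int_0^\infty\kappa(Z_s)\,ds\Big\rangle_{Z_0=z}. \eqno{(25)}
$$
Here $\kappa$ is the covariation rate of $W(x)$ and $W(y)$. It is bounded and vanishes for $\rho\ge1$, so $|V|\le C(1+h)$. Thus {\it $K(r)$ is the average of $V$ over the initial directions specified before Lemma 2, chosen independently at the two points.} This formula does not contain ${\bf B}_0$.

Take two initial states $z,\bar z$ with the same $R$, and drive them by the same flow. Let $\delta$ be the largest sine of an angle between their corresponding unit vectors. The function $\kappa$ is Lipschitz in these sines, so (15) gives
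$$
\langle|\kappa(Z_s)-\kappa(\bar Z_s)|\rangle\le C\delta^{1/6}e^{-s/12},\qquad |V(z)-V(\bar z)|\le C\delta^{1/6}. \eqno{(26)}
$$

Call a state {\it aligned} if $u_x=u_y=R/\rho$ and $p_x=p_y\perp R$. All aligned states with the same $\rho$ are related by orthogonal transformations. So $V$ takes a single value $V_0(\rho)$ on them. On an aligned state $\kappa=\mu+O(\rho)$.

Start from an aligned state with $r<\varepsilon$, where $\varepsilon$ is small. Let $T_\varepsilon$ be the hitting time of $\rho=\varepsilon$ and put $\sigma=\min(1,T_\varepsilon)$. The relation $u_x\perp p_x$ is conserved. By (10), for $s\le1$ the state therefore stays within $O(r)$, in mean, of an aligned state with the same $R_s$. The strong Markov property and (26) give
$$
V_0(r)=\mu\langle\sigma\rangle+\langle V_0(\rho_\sigma)\rangle+O(r^{1/6}),
$$
with a constant independent of $\varepsilon$. On the other hand, $h(r)=\langle\sigma\rangle+\langle h(\rho_\sigma)\rangle$ exactly. The function $f=V_0-\mu h$ thus satisfies
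$$
|f(r)-\langle f(\rho_\sigma)\rangle|\le Cr^{1/6}. \eqno{(27)}
$$

Inequality (27) involves only the diffusion $\rho_s$, so we can iterate it at the times $0,1,2,\dots$ until $T_\varepsilon$. After $m$ steps, the paths not yet stopped contribute at most $C\langle1+h(\rho_m);\,m<T_\varepsilon\rangle\le C\langle1+T;\,m<T\rangle$, which tends to zero. Hence
$$
|f(r)-f(\varepsilon)|\le C\sum_{m\ge0}\langle\rho_m^{1/6};\,m<T_\varepsilon\rangle
\le Cr^{1/6}+C\Big\langle\int_0^{T_\varepsilon}\rho_s^{1/6}ds\Big\rangle\le C\varepsilon^{1/6}. \eqno{(28)}
$$
The second inequality uses $\langle\rho_m^{1/6}|{\cal F}_s\rangle\le C\rho_s^{1/6}$ for $m-1\le s\le m$, which follows from (10). The third is Dynkin's formula, since ${\cal L}\rho^{1/6}\ge c\rho^{1/6}$ for small $\rho$. Thus $f$ has a limit $f_0$ at zero, and $f(r)=f_0+O(r^{1/6})$.

It remains to account for the initial directions. Write
$$
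K(r)-V_0(r)=\int_0^\infty g(r,s)\,ds,\qquad g(r,s)=\langle\kappa(Z_s)-\kappa(\bar Z_s)\rangle,
$$
where $Z$ starts with the directions that define $K$ and $\bar Z$ starts aligned. Define $g(0,s)$ with the same directions and $y=x$. By (26), $|g|\le Ce^{-s/12}$. By (10), $|g(r,s)-g(0,s)|\le Cre^{Cs}$. Splitting the integral at a small multiple of $\ln(1/r)$ shows that it equals $g_0+O(r^\nu)$, where $g_0=\int_0^\infty g(0,s)\,ds$ and $0<\nu\le1/6$.

Together with (16) and (28), this is the law (6). The pumping scale is given by
$$
\ln(L/\ell)=h_0+(f_0+g_0)/\mu. \eqno{(29)}
$$
Multiplying $D$ by a constant only rescales time, so it changes neither $K$ nor $L$. Theorem 1 is proved.

For Theorem 2, use (22) with aligned initial directions. Then $W(x)$ and $W(y)$ are Brownian motions of variance $\mu t$, and hence $\kappa\le\mu$. Equations (26) and (28), with the bound $|V|\le C(1+h)$, show that $V=\mu h+O(1)$ on all states. Stopping at $T\wedge t=\min(T,t)$ gives
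$$
\Big\langle\int_0^{T\wedge t}\kappa\,ds\Big\rangle=V_0(r)-\langle V(Z_{T\wedge t})\rangle=\mu\langle T\wedge t\rangle+O(1).
$$
So the nonnegative variable $\int_0^{T\wedge t}(\mu-\kappa)\,ds$ has bounded mean. The mean of $\int_T^\infty|\kappa|\,ds$ is bounded as well.

Next, $T\wedge t=h(r)\wedge t+O(\sqrt t)$ in $L^1$, uniformly in $r$. For $h\le2t$ this follows directly from (17). For $h>2t$ it follows from (17) and the inequality $(t-T)_+\le(h-T)^2/[4(h-t)]$. Therefore
$$
\frac1{\mu t}\int_0^t\kappa\,ds=\chi+O(t^{-1/2})\quad\hbox{in }L^1. \eqno{(30)}
$$
The tame terms in (22) change variances and covariances by $O(\sqrt t)$. This gives the variance and Eq.~(8). The Gaussian limit follows from (30) and the central limit theorem for continuous martingales.

Finally, $G$ has a continuous distribution, by the conditional Gaussianity of (19). Rank correlation is unchanged by increasing maps, and it is continuous under convergence in law to a pair with continuous marginals. For a Gaussian pair it equals $(6/\pi)\arcsin(\chi_0/2)$. Theorem 2 is proved.

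The proof also covers the full gradient of a passive scalar $\vartheta$, when $|\nabla\vartheta_0|$ satisfies the assumptions made on $B_0$. In that case $\nabla\vartheta=J_t^T\nabla\vartheta_0(X_t)$. Equation (13) replaces Lemma 1, the error in (23) is absent, and one obtains the slope for $\alpha=1$, $\beta=0$. Treating $B$ as a passive scalar would thus give $2/3$ for the slope of $\ln G$, while the induction equation gives $2$.

\section{Geophysical consequences}

Let the plasma pass a spacecraft at speed $U$. Under the Taylor hypothesis, $|dB/dt|$ is $U$ times the longitudinal gradient. For well-stirred plasma and small lags, Theorem 1 then reads
$$
{\rm Cov}\Big[\ln\Big|\frac{dB}{dt}\Big|(t),\ \ln\Big|\frac{dB}{dt}\Big|(t+\tau)\Big]\simeq2\ln\frac{\tau_0}{\tau},\qquad \tau_0=\frac{L_G}{U}. \eqno{(31)}
$$
The logarithm is created by the production terms. Its scale $L_G$ belongs to the velocity field. It does not depend on the scale $\ell_0$ of the magnetic field supplied initially, or on the stretching time $1/\lambda$.

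In this model $\tau_0$ is the time needed for a fixed length to pass the observer. An intercept of 24 h at $U=400$ km/s would correspond to $L_G\approx3.5\times10^7$ km, and the same structure in an 800 km/s stream would give 12 h. The law arises in a flow with no preferred frequency. A logarithmic autocorrelation with a 24 h intercept is therefore not, by itself, evidence of an oscillation with which the rotation of the Earth could synchronize, as was suggested in \cite{b}.

The theorems concern a kinematic, ideal field in a smooth white-in-time flow. The real solar wind is rough in the inertial range, and its magnetic field acts back on the flow. We have not analyzed spacecraft data, and we do not derive the value 24 h. Nor do we determine the ordinary covariance of $G$, which is the quantity fitted in \cite{b} and is sensitive to rare large values; our statements are about $\ln G$ and the ranks of $G$. Whether the mechanism operates in the solar wind can be tested with the two slopes in (7) and with the dependence $\tau_0\propto1/U$. Such a test should subtract the ensemble mean, because subtracting the mean of a short record distorts the autocorrelation at long lags \cite{pbd}.

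\end{document}
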